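\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\w}{\mathbf w}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Segregated solutions with fixed forces]{Segregated solutions for a critical elliptic system with fixed attractive and repulsive forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
$$-\Delta u_i=\sum_{j=1}^m\beta_{ij}u_iu_j^2\quad\hbox{in }\R^4,\quad i=1,\dots,m,$$
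for a fixed symmetric matrix with $\beta_{ii}>0$. Suppose that the pairs with $\beta_{ij}<0$ form a connected graph. We prove that there are infinitely many positive solutions whose components overlap arbitrarily little if $\beta_{ij}<\beta_{jj}$ for all $i\ne j$, and that there are none if one of these inequalities is strictly reversed. The couplings need not be small, equal, or of the same sign. We also prove that the solutions of Chen, Medina and Pistoia, which concentrate on linked polygons, exist for every fixed repulsion and a large number of vertices, as they conjectured, throughout the range of parameters in which such solutions can be positive.
\end{abstract}

\maketitle

\section{Introduction and main results}

We are concerned with positive solutions in $\mathcal D^{1,2}(\R^4;\R^m)$ of the critical system
\begin{equation}\label{sys}
-\Delta u_i=\sum_{j=1}^m\beta_{ij}u_iu_j^2\quad\hbox{in }\R^4,\qquad i=1,\dots,m,
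\end{equation}
where $m\ge2$, $\beta_{ij}=\beta_{ji}$ and $\beta_{ii}>0$. Cubic systems of this type model mixtures of Bose--Einstein condensates and incoherent optical beams. The force between two species is \emph{attractive} when $\beta_{ij}>0$ and \emph{repulsive} when $\beta_{ij}<0$.

The positive solutions of the single equation $-\Delta u=u^3$ are the \emph{bubbles}
$$U_{\delta,\xi}(x):=\frac1\delta U\Big(\frac{x-\xi}\delta\Big),\qquad U(x):=\frac{2\sqrt2}{1+|x|^2}.$$
The simplest solutions of \eqref{sys} are \emph{synchronized}: all the components are multiples of one bubble. For two species with $\beta_{11}=\beta_{22}$ and $\beta_{12}>0$ there are no other positive solutions \cite{GL}. Repulsion produces new ones. Clapp and Pistoia \cite{CP} and Clapp and Szulkin \cite{CS} found them variationally in the purely repulsive regime, using conformal symmetries with infinite orbits; see also \cite{CFS,SS}. Groups of cooperating species, with no attraction between different groups, are treated in \cite{CP2}.

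A second family of results is modelled on the sign-changing solutions of del Pino, Musso, Pacard and Pistoia \cite{dP1,dP2}. Chen, Medina and Pistoia \cite{CMP} considered \eqref{sys} with $m=q+1$ and
\begin{equation}\label{beta}
\beta_{11}=\dots=\beta_{mm}=1,\qquad \beta_{ij}=\alpha,\quad \beta_{im}=\beta<0\quad\hbox{for } i,j\le q,\ i\neq j.
\end{equation}
For fixed $k$ (even if $q\ge2$) and $\beta\to0^-$ they constructed solutions in which $u_m$ is close to $U$, while $u_1,\dots,u_q$ concentrate on regular $k$-gons lying on linked great circles. They conjectured that one can instead fix $\beta<0$ and let $k\to\infty$, and suggested that the solutions are positive for every $\alpha$ \cite[Remarks 1.3 and 1.4]{CMP}. For the analogous systems in $\R^n$, polygonal solutions with fixed $k$ were obtained for $n=3$ as $\beta\to-\infty$ in \cite{FMP}, and for $n\ge5$ as $\beta\to0^-$ in \cite{CDMP}. The latter paper asks whether the symmetry among the concentrating components can be broken. Gao, Guo and Zhang \cite{GGZ} have treated fixed $\beta$ and large $k$ for two species and $n\geq5$.

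We first settle the two questions of \cite{CMP}. Let $k\geq2$, with $k$ even if $q$ is even. Put $\nu=0$ for even $k$ and $\nu=1$ for odd $k$, and consider the points of $\Sp^3\subset\mathbb C^2=\R^4$
\begin{equation}\label{points}
\xi^r_l:=\frac1{\sqrt2}\,e^{\frac{\pi\mathrm i(2(l-1)+\nu(r-1))}k}\Big(e^{-\frac{\pi\mathrm i(r-1)}q},e^{\frac{\pi\mathrm i(r-1)}q}\Big),\qquad r=1,\dots,q,\quad l=1,\dots,k.
\end{equation}
For even $k$ these are the polygons of \cite{CMP}. We write $\|\cdot\|$ for the norm of $\mathcal D^{1,2}$.

\begin{theorem}\label{thm1}
Assume \eqref{beta}, with $q\ge1$ (there is no $\alpha$ if $q=1$).

\textup{(i)} Let $\alpha<1$ and $\bar\beta>0$. There are $T,C>0$ such that, whenever $\beta\in[-\bar\beta,0)$ and $k$ as above satisfies $k^2/|\beta|\ge T$, system \eqref{sys} has a positive solution
$$u_r=\sum_{l=1}^kU_{\delta,\rho\xi_l^r}+\phi_r\quad(r=1,\dots,q),\qquad u_m=U+\phi_m,$$
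where $\rho=\sqrt{1-\delta^2}$ and
$$\Big|\log\frac1\delta-\frac{k^2-1}{12|\beta|}\Big|\le Ck,\qquad\|\phi\|\le Ck|\beta|\delta.$$

\textup{(ii)} If $q\geq2$ and $\alpha\ge1$, the components $u_1,\dots,u_q$ of every positive solution are proportional.
\end{theorem}

Part (i) covers both $\beta\to0^-$ with $k$ fixed and $k\to\infty$ with $\beta$ fixed. By (ii), no solution of this shape is positive when $\alpha\ge1$.

Our main result removes the structure \eqref{beta}. The \emph{repulsion graph} has vertices $1,\dots,m$ and an edge $ij$ whenever $\beta_{ij}<0$. Under \eqref{beta} it contains a spanning star. If it is connected, we can number the species, starting from any of them, so that each $i\ge2$ repels some $j<i$. We call a solution \emph{$\eps$-segregated} if
$$\sum_{i\ne j}\int u_i^2u_j^2\le\eps\int u_j^4\qquad\hbox{for } j=1,\dots,m.$$
The notation $1=k_1\ll k_2\ll\dots\ll k_m$ means that each $k_i$, $i\geq2$, is an arbitrary integer above a threshold which depends on the data, on $\eps$ and on $k_1,\dots,k_{i-1}$.

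\begin{theorem}\label{thm2}
Assume that the repulsion graph is connected.

\textup{(i)} If $\beta_{ij}<\beta_{jj}$ for all $i\ne j$, then for every $\eps>0$ system \eqref{sys} has $\eps$-segregated positive solutions of arbitrarily large energy. More precisely, with the above numbering, for $1=k_1\ll k_2\ll\dots\ll k_m$ there are such a solution $u$ and bubbles $U_{i,a}$ with
$$\Big\|u_i-\beta_{ii}^{-1/2}\sum_{a=1}^{k_i}U_{i,a}\Big\|<\eps,\qquad i=1,\dots,m.$$

\textup{(ii)} If $\beta_{ij}>\beta_{jj}$ for some $i\ne j$, then for small $\eps$ there is no $\eps$-segregated positive solution.
\end{theorem}

Thus $m-1$ repulsive couplings of any strength suffice, and every other pair may attract almost as strongly as (ii) permits.

Stronger attraction and disconnected graphs can be handled by letting several species share their bubbles, as is done in bounded domains in \cite{DP}. Set
$$Q(u):=\frac14\sum_{i,j}\beta_{ij}u_i^2u_j^2,\qquad\gamma_i(\e):=\sum_j\beta_{ij}\e_j^2,\qquad\Sigma:=\Big\{\frac{(n+1)(n+2)}2:n=0,1,\dots\Big\}.$$
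A \emph{block} is a vector $\e\in[0,\infty)^m\setminus\{0\}$ such that $\gamma_i(\e)=1$ if $\e_i>0$, $\gamma_i(\e)<1$ if $\e_i=0$, and the matrix
$$A(\e):=D^2Q(\e)=\operatorname{diag}(\gamma_i(\e))+2(\beta_{ij}\e_i\e_j)$$
has no eigenvalue in $\Sigma$ on $\e^\perp$. Note that $\nabla Q(\e)=\e$ and $A(\e)\e=3\e$. Two blocks $\e,\e'$ \emph{repel} if $\sum_{i,j}\beta_{ij}\e_i^2(\e'_j)^2<0$.

\begin{theorem}\label{thm3}
Let $\e^1,\dots,\e^N$, $N\ge2$, be blocks whose supports partition $\{1,\dots,m\}$, such that each $\e^s$ with $s\ge2$ repels an earlier one. For every $\eps>0$ and $1=k_1\ll\dots\ll k_N$ there are a positive solution $u$ of \eqref{sys} and bubbles $U_{s,a}$, with $U_{1,1}=U$, such that
$$\Big\|u-\sum_{s=1}^N\e^s\sum_{a=1}^{k_s}U_{s,a}\Big\|<\eps,$$
and $\int u_i^2u_j^2<\eps$ whenever $i$ and $j$ lie in different supports.
\end{theorem}

\begin{corollary}\label{cor}
\textup{(i)} Fix the diagonal entries and a nonempty set of negative entries. If the remaining entries are positive and small enough, \eqref{sys} has positive solutions of arbitrarily large energy.

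\textup{(ii)} Let $m=3$, $\beta_{ii}=1$ and $\beta_{13},\beta_{23}<0$. If $\beta_{12}=1$ and $\beta_{13}\ne\beta_{23}$, there is no positive solution. In every other case there are positive solutions of arbitrarily large energy.
\end{corollary}

\begin{remark}
Theorem \ref{thm2} is not a classification of all matrices. By \cite{GL} the hypothesis on the graph cannot simply be dropped, but we do not decide which matrices with a disconnected graph have $\eps$-segregated positive solutions for every $\eps$. For connected graphs only the borderline case $\max_{i\ne j}\beta_{ij}/\beta_{jj}=1$ is left open. Theorem \ref{thm1}(ii) shows that existence can fail there.
\end{remark}

In the general case no symmetry is imposed, and the blocks are added one at a time. Their bubbles are exponentially small in their number and nearly minimize the Perron eigenvalue of an interaction matrix. We show that the corresponding eigenvector is spread over many bubbles. This makes the energy strictly convex in the relative scales, and we maximize in the other variables. The resulting max--min structure survives the addition of the next block, so no nondegeneracy of the intermediate solutions is needed.

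Several ideas come from earlier work. The number of bubbles was used as a parameter by Wei and Yan \cite{WY}, and for the scalar cubic equation on $\Sp^4$, with exponentially small scales, by V\'etois and Wang \cite{VW}. An extreme eigenvalue of the interaction matrix governs multiple blow-up in \cite{BLR,PRV}. Maximization over the positions of many bumps appears in \cite{CPS,AW}, and new bubbles are glued to a nondegenerate multi-bubble solution in \cite{GMPY}.

Section \ref{sec2} contains a Lyapunov--Schmidt reduction which is uniform in the number of bubbles, and the expansion of the reduced energy. We treat the symmetric case \eqref{beta} in Section \ref{sec3} and the general case in Section \ref{sec4}.

\section{The finite dimensional reduction}\label{sec2}

\subsection{Setting of the problem}
By stereographic projection, \eqref{sys} becomes $Lu=\nabla Q(u)$ on $\Sp^4\subset\R^5$, where $L:=-\Delta_{\Sp^4}+2$. We give $\mathcal H:=H^1(\Sp^4;\R^m)$ the scalar product $\langle u,v\rangle=\int Lu\cdot v$, which corresponds to that of $\mathcal D^{1,2}$, and write $|\cdot|_s$ for the $L^s$ norm. Then $\|L^{-1}f\|\le C|f|_{4/3}$. The solutions are the critical points of
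$$J(u):=\frac12\|u\|^2-\int Q(u),$$
and they are smooth by the Brezis--Kato argument \cite{BK}. The Green function of $L$ is $G(x,y)=(4\pi^2|x-y|^2)^{-1}$, where $|x-y|$ is the distance in $\R^5$. The bubbles are
$$U_z(x):=\frac{\sqrt{2(1-|z|^2)}}{1-z\cdot x},\qquad z\in\R^5,\ |z|<1.$$
The conformal group acts on $\mathcal H$ by isometries which preserve $J$, and on the parameter $z$ as the isometry group of hyperbolic space. In particular any two bubbles can be exchanged.

Put $z(\delta,\xi):=\sqrt{1-\delta^2}\,\xi$ for $\xi\in\Sp^4$. The constant $U_0=\sqrt2$ corresponds to $U$. If $\xi$ lies on the equator $\Sp^3$, then $U_{z(\delta,\xi)}$ corresponds to $U_{\delta,\rho\xi}$. For $z=z(\delta,\xi)$, $\delta\le1/2$ and $r=|x-\xi|$ we have
\begin{equation}\label{U1}
U_z=\frac{2\sqrt2\,\delta}{\delta^2+r^2}\,(1+O(\delta^2)).
\end{equation}
With $\kappa:=8\sqrt2\pi^2$, integration in polar coordinates gives
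\begin{equation}\label{U2}
\begin{gathered}
|U_z|_{4/3}+|U_z^2|_{4/3}\le C\delta,\qquad |U_z|_2+|L^{-1}U_z|_\infty\le C\delta|\log\delta|,\\
|U_z-\kappa\delta G(\cdot,\xi)|_{4/3}+|rU_z^3|_1\le C\delta^2,\qquad |rU_z^2|_{4/3}\le C\delta^2|\log\delta|.
\end{gathered}
\end{equation}

Fix a finite family of blocks. A \emph{configuration} is a finite list $p=(z_a)$, with a block $\e_a$ of the family attached to each index $a$. Set $U_a:=U_{z_a}$, $A_a:=A(\e_a)$ and
$$W:=\sum_a\e_aU_a,\qquad\eta=\eta(p):=\sum_{a\ne b}|U_aU_b|_2,\qquad K_a\varphi:=L^{-1}(U_a^2\varphi).$$
Sums over $a\neq b$ run over ordered pairs. The self-adjoint operator $K_a$ is conjugate to $2L^{-1}$, whose eigenvalues are $1/\lambda$, $\lambda\in\Sigma$. Hence $0\le K_a\le I$ and, by the definition of a block,
$$Y_a:=\ker(I-A_aK_a)=\{\e_a\,(\zeta\cdot\partial_zU_z)|_{z=z_a}:\zeta\in\R^5\}.$$
The orthogonal projection $P_a$ onto $Y_a$ commutes with $A_a$ and $K_a$, and $P_a=3K_aP_a$. Let $Y:=\sum_aY_a$ and let $\Pi$ be the orthogonal projection onto $Y^\perp$.

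In the next two subsections the constants depend only on the matrix and the family of blocks, \emph{not on the number of bubbles}.

\subsection{The invertibility of the linear operator}
Let $\mathcal L:=I-\sum_aA_aK_a$.

\begin{proposition}\label{linear}
We have
\begin{equation}\label{KK}
\|K_aK_b\|\le C|U_aU_b|_2,\qquad\Big\|\sum_aK_a\Big\|\le1+C\eta.
\end{equation}
If $\eta$ is small enough, $\Pi\mathcal L$ is invertible on $Y^\perp$ and its inverse has norm at most $C$.
\end{proposition}

\begin{proof}
By conformal invariance we may take $U_b=\sqrt2$ in the first estimate. Then $K_b$ maps $H^1$ into $H^3\subset L^\infty$, so $\|K_aK_b\|\le C|U_a^2|_{4/3}\le C|U_a|_2|U_a|_4$, as required. For $K=\sum K_a$ we deduce $K^2\le K+C\eta I$, which gives the second estimate.

Choose an orthonormal basis of each $Y_a$, and let $Z$ send a list of coefficients to the corresponding combination of all these vectors. Since $\|P_aP_b\|\le9\|K_aK_b\|$, in operator norm
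\begin{equation}\label{gram}
Z^*Z=I+O(\eta),\qquad I-\Pi=Z(Z^*Z)^{-1}Z^*=\sum_aP_a+O(\eta).
\end{equation}
Put $S_a:=A_aK_a-P_a=(A_a-3P_a)K_a$. The operators $I-S_a$ are uniformly invertible, and $\sum_{a\ne b}\|S_aS_b\|\le C\eta$. As all the factors commute, $-CK_a\le(I-S_a)^{-1}S_a\le CK_a$. Hence $S:=I+\sum_a(I-S_a)^{-1}S_a$ is bounded by \eqref{KK}, and
$$S\Big(I-\sum_bS_b\Big)=I-\sum_{a\ne b}(I-S_a)^{-1}S_aS_b=I+O(\eta).$$
So the self-adjoint operator $I-\sum S_b=\mathcal L+\sum P_b$ is uniformly invertible. Finally $\mathcal LP_a=-\sum_{b\ne a}A_bK_bP_a$, so that $\mathcal L(I-\Pi)=O(\eta)$. Therefore $\Pi\mathcal L\Pi+(I-\Pi)=\mathcal L+\sum P_b+O(\eta)$ is uniformly invertible too.
\end{proof}

\subsection{The size of the error term and the non-linear problem}

\begin{proposition}\label{nonlinear}
There are $\eta_0,r_0>0$ such that, if $\eta(p)<\eta_0$, there is a unique $\phi_p\in Y^\perp$ with $\|\phi_p\|\le r_0$ and $\Pi\nabla J(W+\phi_p)=0$. The functions $u=u_p:=W+\phi_p$ and $F(p):=J(u_p)$ are smooth in $p$, and the following hold.
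\begin{itemize}
\item[(a)] If $\chi\in Y^\perp$ and $\|\chi\|\le r_0$, then
$$\|\chi-\phi_p\|^2+|J(W+\chi)-F(p)|\le C\|\Pi\nabla J(W+\chi)\|^2.$$
\item[(b)] $\|\phi_p\|\le C\eta\le r_0/2$, and $|u_iu_j-\sum_a\e_{a,i}\e_{a,j}U_a^2|_2\le C\eta$ for all $i,j$.
\item[(c)] $\|\varphi\|^2-\sum_{j\ne i}\beta_{ij}\int u_j^2\varphi^2\ge c\|\varphi\|^2$ for all $i$ and $\varphi\in H^1(\Sp^4)$.
\item[(d)] If $\nabla F(p)=0$ and the supports of the $\e_a$ cover $\{1,\dots,m\}$, then $u_p$ is a positive solution.
\end{itemize}
\end{proposition}

\begin{proof}
We have
$$|L\nabla J(W)|\le C\sum_{a\ne b}U_a^2U_b+C\sum_{a,b,c\ \rm distinct}U_aU_bU_c.$$
The last sum is at most $(\sum_{a\ne b}U_aU_b)^{3/2}$. To see this, apply $\operatorname{tr}X^3\le(\operatorname{tr}X^2)^{3/2}$ to the symmetric matrix with zero diagonal and entries $\sqrt{U_aU_b}$. H\"older's inequality now gives $\|\nabla J(W)\|\le C\eta$.

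By \eqref{KK}, $\int|W|^2|\chi|^2\le C\|\chi\|^2$. Hence, for $\|\chi\|\le1$,
\begin{equation}\label{prod}
\Big|(W+\chi)_i(W+\chi)_j-\sum_a\e_{a,i}\e_{a,j}U_a^2\Big|_2\le C(\eta+\|\chi\|),
\end{equation}
and so $\|\nabla^2J(W+\chi)-\mathcal L\|\le C(\eta+\|\chi\|)$. By Proposition \ref{linear}, the map $\chi\mapsto\chi-(\Pi\mathcal L)^{-1}\Pi\nabla J(W+\chi)$ is a $\frac12$-contraction of a fixed small ball of $Y^\perp$. This gives $\phi_p$, and (a) and (b) follow from Taylor's formula and \eqref{prod}. Smoothness follows from the implicit function theorem applied to
\begin{equation}\label{implicit}
\Pi\nabla J(W+\Pi\phi)+(I-\Pi)\phi=0.
\end{equation}
The numbers $\sum_{j\ne i}\beta_{ij}\e_{a,j}^2=\gamma_i(\e_a)-\beta_{ii}\e_{a,i}^2$ are bounded above by a constant smaller than $1$. So (c) follows from (b) and \eqref{KK}.

To prove (d), write $\nabla J(u)=y=\sum y_a$ with $y_a\in Y_a$. Moving $z_a$ to the origin by a conformal map, we find a curve $z_a(t)$ through $z_a$ such that $y_a(t):=\e_a\frac d{dt}U_{z_a(t)}$ satisfies $y_a(0)=y_a$ and $\|y_a'(0)\|\le C\|y_a\|^2$. Differentiating $\langle\phi_{p(t)},y_a(t)\rangle=0$ and using \eqref{gram}, we get
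$$0=\frac d{dt}\Big|_{t=0}F(p(t))=\|y\|^2-\sum_a\langle\phi_p,y_a'(0)\rangle\ge(1-C\eta)\sum_a\|y_a\|^2.$$
Thus $u$ is a solution. Its negative parts satisfy $u_i^-\le|\phi_p|$, because $W_i\geq0$. Testing the $i$-th equation with $u_i^-$ and using (c) gives
$$c\|u_i^-\|^2\le\beta_{ii}|u_i^-|_4^4\le C\eta^2\|u_i^-\|^2.$$
Hence $u_i\ge0$. Since $|u_i|_4\ge|W_i|_4-C\eta>0$, the strong maximum principle yields $u_i>0$.
\end{proof}

By uniqueness, the reduction commutes with the symmetries of $J$. Changes of sign show that the $i$-th component of $u_p$ vanishes if $i$ lies in none of the supports. Conformal invariance of $F$ shows that
\begin{equation}\label{gauge}
\hbox{every critical point of the restriction of $F$ to $\{z_1=0\}$ is a critical point of $F$.}
\end{equation}
Moreover, $p\mapsto u_p$ is locally Lipschitz with values in $C^1$. Indeed, $Lu_p-\nabla Q(u_p)\in LY$ is smooth in $(p,x)$, so $u_p$ is bounded in $L^\infty$, locally uniformly in $p$, by the Brezis--Kato argument. Linear elliptic estimates then apply to $u_p$ and to $\partial_pu_p$.

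\subsection{The reduced problem}
We compute the change of $F$ when many small bubbles of new species are added. Let $\mathcal K\subset\{\eta<\eta_0\}$ be a compact set of configurations with a fixed list of blocks. Constants may now depend on $\mathcal K$. Call a species \emph{old} if it lies in the support of one of these blocks, and \emph{new} otherwise. Let $p'=(z(\delta_a,\xi_a))_{a=1}^n$ be a configuration whose blocks $\e_a$ are supported on the new species.

For $p_0\in\mathcal K$ and $i$ new, put $h_i:=-\sum_j\beta_{ij}(u_{p_0})_j^2$. These functions form a compact subset of $C^1$, and $L+h_i$ is uniformly coercive by Proposition \ref{nonlinear}(c). By the standard estimates for coercive operators (see \cite[Appendix A]{DHR}), its Green function $G_i$ is symmetric and satisfies $cG\le G_i\le CG$. Define
\begin{equation}\label{HG}
H_a:=\sum_i\e_{a,i}^2h_i(\xi_a),\qquad\Gamma_{ab}:=8\pi^2\sum_i\e_{a,i}\e_{b,i}G_i(\xi_a,\xi_b).
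\end{equation}

\begin{proposition}\label{expansion}
There are numbers $R_a=R(p_0,\e_a,\xi_a)$, with
$$|R_a|\le C\max\{|\beta_{ij}|:i\hbox{ new},\ j\hbox{ old}\},$$
such that the following holds. Fix $M\geq1$, let $\delta>0$ be small and $\ell:=|\log\delta|$, and assume
$$n\le M\ell,\qquad|\xi_a-\xi_b|\ge\frac1{M\ell}\ \ (a\neq b),\qquad\delta_a\le M\delta,\qquad p=p_0+\delta v,\quad|v|\le M.$$
Then $\eta(p,p')\le\eta(p_0)+\delta^{1/2}$ and
$$F(p,p')=F(p)+\sum_aJ(\e_aU_0)+8\pi^2\Big[\sum_a\Big(H_a\log\frac1{\delta_a}+R_a\Big)\delta_a^2-\sum_{a\ne b}\Gamma_{ab}\delta_a\delta_b\Big]+\mathcal R,$$
where $\mathcal R$ and its first and second derivatives in $(v,\log\delta_1,\dots,\log\delta_n)$ are $O(\delta^{12/5})$.
\end{proposition}

\begin{proof}
We write $\Ot(\delta^s)$ for $O(\delta^s\ell^C)$; sums over the new bubbles do not affect such bounds. Let $G^a:=G(\cdot,\xi_a)$. The balls of radius $1/(2M\ell)$ about the $\xi_a$ are disjoint. Outside the $a$-th ball, \eqref{U1} gives
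\begin{equation}\label{outside}
U_a=\kappa\delta_aG^a+\Ot(\delta^3)=\Ot(\delta).
\end{equation}
Hence $|U_aU_b|_2=\Ot(\delta^2)$ for $a\ne b$. Since the old bubbles are bounded, the estimate of $\eta$ follows from \eqref{U2}. In Steps 1 and 2 we take $p=p_0$, and allow $p_0$ to range in a compact neighborhood of $\mathcal K$.

\smallskip\noindent\textbf{Step 1.} We find the correction to first order. Put $u:=u_p$, $V:=\sum\e_aU_a$, and let $h=\operatorname{diag}(h_i)$ act on the new components. On the old components $A_a$ is diagonal, with entries $\gamma_j(\e_a)<1$, so $I-A_aK_a$ is invertible there. Define
$$E:=L^{-1}(hV)-\sum_aA_aK_au,\qquad\psi:=-(L+h)^{-1}(hV),\qquad\theta_a:=(I-A_aK_a)^{-1}A_aK_au,$$
and $\chi:=\psi+\sum\theta_a$. By \eqref{U2}, the quantities $\|E\|$, $\|\psi\|$, $|\psi|_\infty$ and $\|\theta_a\|$ are $\Ot(\delta)$. Also
\begin{equation}\label{theta}
|L\theta_a|\le CU_a^2(1+|\theta_a|),\qquad|\theta_a|_{4/3}\le C|L\theta_a|_1=\Ot(\delta^2).
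\end{equation}
With $\Pi$ the projection associated with $(p,p')$, we claim that in $\mathcal H$
\begin{equation}\label{three}
\begin{gathered}
\nabla J(u+V)=\nabla J(u)+E+\Ot(\delta^2),\\
\nabla^2J(u+V)\chi=-E+\Ot(\delta^2),\qquad\Pi\chi=\chi+\Ot(\delta^2).
\end{gathered}
\end{equation}
The first relation holds because every omitted term contains a product $U_aU_b$ with $a\ne b$. For the second, note that
$$D^2Q(u+V)\psi=-h\psi+O\big((|V|+|V|^2)|\psi|\big),$$
$$D^2Q(u+V)\theta_a=\sum_bU_b^2A_b\theta_a+O\Big(\Big(1+|V|+\sum_{b\ne c}U_bU_c\Big)|\theta_a|\Big).$$
Both errors are $\Ot(\delta^2)$ in $L^{4/3}$, by \eqref{U2} and \eqref{theta}. For $b\ne a$, the term $K_b\theta_a=K_bK_aA_a(u+\theta_a)$ is $\Ot(\delta^2)$ by \eqref{KK}. For the third relation use \eqref{gram}: we have $P_a\chi=3P_aK_a\psi=\Ot(\delta^2)$ for a new bubble, and $\|P_b\chi\|\le C\sum_a|\theta_a|_{4/3}$ for an old one.

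Old and new blocks have disjoint supports, so $\Pi\phi_p=\phi_p$ and $\Pi\nabla J(u)=0$. Thus \eqref{three} gives $\Pi\nabla J(u+V+\Pi\chi)=\Ot(\delta^2)$. By Proposition \ref{nonlinear}(a) and Taylor's formula,
\begin{equation}\label{second}
F(p,p')=J(u+V+\Pi\chi)+\Ot(\delta^4)=J(u+V)+\frac12\langle E,\chi\rangle+\Ot(\delta^3).
\end{equation}

\smallskip\noindent\textbf{Step 2.} We evaluate \eqref{second}. We have $J(u+V)=F(p)+J(V)+\frac12\int hV\cdot V$. Since $\nabla Q(\e_a)=\e_a$,
$$J(V)=\sum_aJ(\e_aU_0)-\frac12\sum_{a\ne b}\e_a\cdot\e_b\int U_a^3U_b+\Ot(\delta^4).$$
Set $\mathcal B_i(f,g):=\int h_ifg-\int h_if\,(L+h_i)^{-1}(h_ig)$. Up to $\Ot(\delta^3)$, the difference $F(p,p')-F(p)-\sum J(\e_aU_0)$ is therefore
\begin{equation}\label{terms}
\frac12\sum_{a,b,i}\e_{a,i}\e_{b,i}\mathcal B_i(U_a,U_b)-\frac12\sum_{a\ne b}\e_a\cdot\e_b\int U_a^3U_b-\frac12\sum_{a,b}\int U_b^2A_bu\cdot\theta_a.
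\end{equation}

Let $a\ne b$. From \eqref{U2}, \eqref{outside} and $\int U_a^3=2\int U_a=\kappa\delta_a+O(\delta^2)$ we obtain
$$\int U_a^3U_b-\mathcal B_i(U_a,U_b)=\kappa^2\delta_a\delta_b\big[G(\xi_a,\xi_b)-\mathcal B_i(G^a,G^b)\big]+\Ot(\delta^3).$$
The bracket equals $G_i(\xi_a,\xi_b)$, by the resolvent identity. Next, $U_b^2\le U_b^3+U_b$ implies $L^{-1}U_b^2\le U_b+C\delta\ell$. So, by \eqref{theta},
$$\Big|\int U_b^2A_bu\cdot\theta_a\Big|\le C\int(U_b+\delta\ell)|L\theta_a|\le C|U_aU_b|_2\,\big|U_a(1+|\theta_a|)\big|_2+\Ot(\delta^3)=\Ot(\delta^3).$$
As $\kappa^2/2=(8\pi^2)^2$, the pair $(a,b)$ contributes $-8\pi^2\Gamma_{ab}\delta_a\delta_b+\Ot(\delta^3)$ to \eqref{terms}.

Let $a=b$ and $r=|x-\xi_a|$. The volume element in the variable $r\in(0,2)$ is $2\pi^2r^3(1-r^2/4)\,dr$. Hence \eqref{U1} and \eqref{U2} give, with an absolute constant $c_0$,
\begin{multline*}
\mathcal B_i(U_a,U_a)=\delta_a^2\Big[h_i(\xi_a)\Big(16\pi^2\log\frac1{\delta_a}+c_0\Big)+8\int\frac{h_i-h_i(\xi_a)}{r^4}\\
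-\kappa^2\int h_iG^a\,(L+h_i)^{-1}(h_iG^a)\Big]+\Ot(\delta^3).
\end{multline*}
In $\int U_a^2A_au\cdot\theta_a$, including the definition of $\theta_a$, we may replace $u$ by $u(\xi_a)$ at a cost $\Ot(\delta^3)$, by the last bound in \eqref{U2}. With $\gamma_j=\gamma_j(\e_a)$, the result is
$$\sum_{j\ \rm old}\gamma_j^2u_j(\xi_a)^2\int U_a^2\,(L-\gamma_jU_a^2)^{-1}(U_a^2).$$
A conformal map exchanging $U_0$ and $U_a$ turns the last integral into
$$2\int U_a\,(L-2\gamma_j)^{-1}U_a=2\kappa^2\delta_a^2\int G^a\,(L-2\gamma_j)^{-1}G^a+O(\delta^3).$$
Collecting the coefficients of $\delta_a^2$ defines $R_a$, with the stated bound, and proves the expansion with $\mathcal R=\Ot(\delta^3)$.

\smallskip\noindent\textbf{Step 3.} By the formulas above and the resolvent identity, $H_a$, $R_a$ and $\Gamma_{ab}$ are Lipschitz functions of $u_p\in C^1$, with constants $\Ot(1)$. So $\mathcal R=\Ot(\delta^3)$ also for $p=p_0+\delta v$. The same holds with $2M$ in place of $M$.

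We claim that the derivatives of $\mathcal R$ of any fixed order in $(v,\log\delta_a)$ are $\Ot(1)$. With $\cosh s=1/\delta_a$, the bubble $U_a$ and an orthonormal basis of $Y_a$ are the images of fixed smooth functions under the one-parameter group, with parameter $s$, of conformal dilations fixing $\pm\xi_a$. This group acts by isometries, so their derivatives in $s$, and hence in $\log\delta_a$, are bounded in $\mathcal H$. By \eqref{gram}, the derivatives of $W$ and $\Pi$ are $\Ot(1)$. The functional $J$ is a polynomial, and the linearization of \eqref{implicit} in $\phi$ has a uniformly bounded inverse. Repeated differentiation of \eqref{implicit} proves the claim for $F(p,p')$, and it is clear for the other terms.

Finally, for a function of one variable and $j=1,2$, Taylor's formula gives
$$|f^{(j)}(0)|\le C\Big(t^{-j}\sup_{[-t,t]}|f|+t^{12-j}\sup_{[-t,t]}|f^{(12)}|\Big).$$
Apply this to $\mathcal R$ along every line, with $t=\delta^{1/4}$. The gradient and the Hessian of $\mathcal R$ are then $\Ot(\delta^{5/2})$.
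\end{proof}

\section{The symmetric case}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Since $\alpha,\beta<1$, the coordinate vectors of $\R^m$ are blocks, and all the constants of Section \ref{sec2} are uniform for $\beta\in[-\bar\beta,0]$. The old configuration $p$ is the single bubble $U_0$ in the $m$-th component. It is an exact solution, and $h_r=2|\beta|$ for $r\le q$. We add one bubble $U_{z_\xi}$ for each point $\xi$ of the set $\Xi=\{\xi^r_l\}\subset\mathbb C^2\times\{0\}\subset\R^5$, assigning $\xi^r_l$ to the $r$-th component.

Consider the elements
$$g_1=e^{2\pi\mathrm i/k}(1,1),\qquad g_2=e^{\pi\mathrm i\nu/k}(e^{-\pi\mathrm i/q},e^{\pi\mathrm i/q})$$
of $\Sp^1\times\Sp^1$. Since $k+\nu q$ is even, $g_2^q$ is a power of $g_1$. So $\sqrt2\,\Xi$ is the group generated by $g_1$ and $g_2$, and the polygons correspond to the cosets of $\langle g_1\rangle$. Complex conjugation acts on this group by inversion. The exchange of the two complex coordinates fixes $g_1$ and sends $g_2$ to $g_1^\nu g_2^{-1}$.

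Let $\mathcal G\subset O(5)$ be generated by $g_1$, $g_2$, these two maps and the reflection $x_5\mapsto-x_5$. It acts transitively on $\Xi$ and permutes the polygons. By \eqref{beta}, $J$ is invariant under permutations of the first $q$ components. Hence $F(p,\cdot)$ is invariant under the orthogonal action $(z_\xi)\mapsto(gz_{g^{-1}\xi})$. The stabilizer of $\xi_1^1$ fixes only the line $\R\xi^1_1$, so the fixed configurations are those with $z_\xi=\rho\xi$. At such a configuration the gradient is also fixed by $\mathcal G$. In view of \eqref{gauge}, it suffices to find a critical point of
$$f(t):=F\big(p,(z(e^{-t},\xi))_{\xi\in\Xi}\big).$$

In \eqref{HG} we have $H_a=2|\beta|$, and $\Gamma_{ab}=0$ for points on different polygons. By the resolvent identity,
$$0\le G(x,y)-G_r(x,y)\le C|\beta|\big(1+\big|\log|x-y|\big|\big).$$
Therefore
$$\sum_{b\ne a}\Gamma_{ab}=\sum_{l=1}^{k-1}\frac1{2\sin^2(\pi l/k)}+O(k|\beta|)=\frac{k^2-1}6+O(k|\beta|).$$
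Since $R_a=O(|\beta|)$,
$$\tau:=\frac1{2qk|\beta|}\Big(\sum_{a\ne b}\Gamma_{ab}-\sum_aR_a\Big)=\frac{k^2-1}{12|\beta|}+O(k).$$
If $k^2/|\beta|$ is large, it is comparable to $\tau$. Proposition \ref{expansion} then applies, with $e^{-\tau}$ as the small parameter, and gives
$$f(t)=\mathrm{const}+16\pi^2qk|\beta|\,(t-\tau)e^{-2t}+O(e^{-12\tau/5}),\qquad t\in[\tau,\tau+1].$$
The function $se^{-2s}$ attains its maximum on $[0,1]$ only at $s=1/2$, and $|\beta|\ge c/\tau$. So $f$ has an interior maximum point $t$, and Proposition \ref{nonlinear}(d) gives a positive solution with $\delta=e^{-t}$. By Proposition \ref{nonlinear}(a) with $\chi=0$, \eqref{three} and \eqref{U2},
$$\|\phi\|\le C\|E\|+\Ot(\delta^2)\le Ck|\beta|\delta.$$

(ii) We use a classical comparison of the components (cf.\ \cite{WYao}). For $i\neq j$ in $\{1,\dots,q\}$, a positive solution satisfies
$$\operatorname{div}\Big(u_j^2\nabla\frac{u_i}{u_j}\Big)=(\alpha-1)u_iu_j(u_i^2-u_j^2)\quad\hbox{on }\Sp^4.$$
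If $\alpha=1$, the quotient is constant. If $\alpha>1$, evaluation at a maximum point of the quotient gives $u_i\le u_j$ everywhere, and by symmetry $u_i=u_j$.
\end{proof}

\section{The general case}\label{sec4}

\subsection{The interaction matrix}
Let $H$ be a continuous function on $\Sp^4$ with $H\le C_0$, and with $H\ge1/C_0$ on a ball $\Omega$ of radius $1/C_0$. Let $\Gamma$ be a symmetric kernel, continuous off the diagonal, with $1/C_0\le|x-y|^2\Gamma(x,y)\le C_0$. In this subsection constants depend only on $C_0$.

For a list $\xi$ of $k\geq2$ distinct points of $\{H>0\}$, write $H_a=H(\xi_a)$ and $\Gamma_{ab}=\Gamma(\xi_a,\xi_b)$. By the Perron--Frobenius theorem there are unique $\Lambda=\Lambda(\xi)$ and $d\in\R^k$ with
\begin{equation}\label{perron}
\sum_{b\ne a}\Gamma_{ab}d_b=\Lambda H_ad_a,\qquad d_a>0,\qquad\sum_ad_a=1.
\end{equation}
Pairing with $d$ gives the Collatz--Wielandt bound: for any positive vector $d'$,
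\begin{equation}\label{CW}
\sum_{b\ne a}\Gamma_{ab}d'_b\le\lambda H_ad_a'\ \hbox{ for all }a\quad\Longrightarrow\quad\Lambda\le\lambda.
\end{equation}
Let $\Lambda_*$ be the infimum of $\Lambda$ over all lists of $k$ points, and put
$$\Theta(y):=\Lambda\sum_aH_ay_a^2-\sum_{a\ne b}\Gamma_{ab}y_ay_b.$$
The vector $d$ lies in the kernel of this quadratic form.

\begin{lemma}\label{spread}
For large $k$ we have $ck\le\Lambda_*\le Ck$. If $\Lambda(\xi)\le\Lambda_*+\sqrt k$, then
\begin{equation}\label{dbounds}
\frac ck\le d_a\le\frac C{\sqrt k},\qquad|d|^2\le\frac Ck,\qquad\frac ck\le\sum_aH_ad_a^2\le\frac Ck,
\end{equation}
and
\begin{equation}\label{gap}
\Theta(y)\ge c\sqrt k\,|y|^2\qquad\hbox{whenever }\sum_ay_a=0.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Summing \eqref{perron} over $a$ gives $\Lambda\ge ck$. Let $\Omega'\subset\Omega$ have at least half the measure of $\Omega$, and let $1\le n\le k$. By comparing volumes we can choose, one after another, points $\zeta_1,\dots,\zeta_n\in\Omega'$ at distance at least $cn^{-1/4}$ from each other and at least $ck^{-1/4}$ from every $\xi_a$. For $j\ge2$, the $j$-th nearest of them to any point of the sphere is at distance at least $c(j/n)^{1/4}$. Thus
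\begin{equation}\label{packing}
\sum_{j\ne i}\Gamma(\zeta_i,\zeta_j)\le Cn,\qquad\sum_j\Gamma(\xi_a,\zeta_j)\le C(n+\sqrt k).
\end{equation}
Taking $n=k$ and a constant vector in \eqref{CW} shows that $\Lambda_*\le Ck$.

\smallskip\noindent\textbf{Step 2.} For a large constant $A$, let
$$S:=\{a:d_a>A/k\},\qquad\mu:=\sum_{a\in S}d_a,\qquad n:=\#S\le\mu k/A.$$
We claim that $\mu\le Ck^{-1/2}$. To prove it we move the points of $S$ elsewhere and estimate the new eigenvalue.

The function $P:=\sum_{b\notin S}\Gamma(\cdot,\xi_b)d_b$ has bounded integral, so $P\le C_1$ on a set $\Omega'$ as in Step 1. Replace the points $\xi_a$, $a\in S$, by $\zeta_1,\dots,\zeta_n\in\Omega'$. Give each new point the weight $A'/k$, and keep the weights $d_a$ for $a\notin S$. Since $\Lambda\ge ck$, we can fix $A'$, independently of $A$, so that $\frac12\Lambda H A'/k\ge C_1+1$ on $\Omega$. If $A$ is large, then by \eqref{packing}
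$$P(\zeta_i)+\frac{A'}k\sum_{j\ne i}\Gamma(\zeta_i,\zeta_j)\le C_1+\frac{CA'}A\le\frac\Lambda2H(\zeta_i)\frac{A'}k.$$
For $a\notin S$, since $\Gamma\geq c$,
$$\sum_{b\notin S,\,b\ne a}\Gamma_{ab}d_b+\frac{A'}k\sum_j\Gamma(\xi_a,\zeta_j)\le\Lambda H_ad_a-c\mu+\frac{CA'}A\mu+\frac{CA'}{\sqrt k}.$$
Fix $A$ large. If $\mu\sqrt k$ exceeds a suitable constant, the right-hand side is at most $\Lambda H_ad_a-c\mu/2$. This is at most $(\Lambda-c'\mu k)H_ad_a$, because $d_a\le A/k$. Applying \eqref{CW} to the new list, we get
$$\Lambda-\sqrt k\le\Lambda_*\le\max\{\Lambda/2,\ \Lambda-c'\mu k\}.$$
For large $k$ this forces $c'\mu k\le\sqrt k$, and the claim follows.

\smallskip\noindent\textbf{Step 3.} Now $d_a\le\max\{A/k,\mu\}$ and $|d|^2\le A/k+\mu^2$. Also $\Lambda H_ad_a\ge c(1-d_a)$, so $H_ad_a\ge c/k$. This proves \eqref{dbounds}. Finally, by \eqref{perron},
$$\Theta(y)=\frac12\sum_{a\ne b}\Gamma_{ab}d_ad_b\Big(\frac{y_a}{d_a}-\frac{y_b}{d_b}\Big)^2\ge c\Big[\sum_a\frac{y_a^2}{d_a}-\Big(\sum_ay_a\Big)^2\Big],$$
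which gives \eqref{gap}.
\end{proof}

\subsection{The reduced problem}
Let $\e^1,\dots,\e^N$ be as in Theorem \ref{thm3}. Consider configurations made of the bubble $\e^1U_0$ and, for $r=2,\dots,s$, of $k_r$ bubbles with block $\e^r$ and parameters
$$z(e^{-\sigma^r}w^r_a,\xi_a^r),\qquad\xi_a^r\in\Sp^4,\quad\sigma^r>0,\quad w_a^r>0,\quad\sum_{a=1}^{k_r}w_a^r=1.$$
We denote them by $p(\x,\w)$, where $\x=(\xi^r,\sigma^r)_{r}$ and $\w=(w^r)_{r}$. These variables are local coordinates on $\{z_1=0\}$, and we write $F(\x,\w)$ for $F(p(\x,\w))$. Derivatives in $\w$ are taken along the simplices.

We say that $(k_1,\dots,k_s)$ is \emph{$\eps$-admissible} if there are a nonempty compact set $D$ of parameters $\x$ and a continuous map $\x\mapsto\w(\x)$ on $D$ such that
\begin{itemize}
\item[(A1)] $\eta(p(\x,\w(\x)))<\eps$ on $D$;
\item[(A2)] $\partial_\w F=0$ and $\partial_\w^2F$ is positive definite at $(\x,\w(\x))$, for every $\x\in D$;
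\item[(A3)] every maximum point of $\Phi(\x):=F(\x,\w(\x))$ on $D$ is interior.
\end{itemize}
For $s=1$ the parameter space is a point, and $(k_1)=(1)$ is trivially admissible.

\begin{proposition}\label{induction}
Let $\eps\in(0,\eta_0)$ be small, depending only on the matrix and the blocks. If $s<N$ and $(k_1,\dots,k_s)$ is $\eps$-admissible, then so is $(k_1,\dots,k_s,k)$ for every large $k$.
\end{proposition}

\begin{proof}
Constants may depend on $D$ and $\w(\cdot)$, but not on $k$.

\smallskip\noindent\textbf{Step 1.} We choose the new compact set. Let $\e=\e^{s+1}$. For $\x\in D$ take $p_0=p(\x,\w(\x))$ and, as in \eqref{HG}, put
$$H:=\sum_i\e_i^2h_i,\qquad\Gamma:=8\pi^2\sum_i\e_i^2G_i.$$
Let $U_b$ be a bubble of $p_0$ whose block repels $\e$. By Proposition \ref{nonlinear}(b),
$$\int HU_b^2=-\sum_{i,j}\beta_{ij}\e_i^2\e_{b,j}^2\int U_b^4+O(\eps)>0.$$
Here the constant in $O(\eps)$ depends only on the matrix and the blocks. So $H$ is positive somewhere. By compactness, Lemma \ref{spread} applies with the same $C_0$ for all $\x\in D$.

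From \eqref{perron} we have $\Lambda\ge\Gamma_{ab}/\sqrt{H_aH_b}$. Hence the continuous function $\Lambda(\x,\xi)$ has compact sublevel sets, and its minimum $\Lambda_*(\x)$ over $\xi$ is attained and is continuous in $\x$. With $\omega:=\log^2k$, the set
$$D':=\big\{(\x,\xi,\sigma):\ \x\in D,\ \ \Lambda(\x,\xi)\le\Lambda_*(\x)+\omega,\ \ |\sigma-\Lambda(\x,\xi)|\le\omega\big\}$$
is compact. A point of $D'$ is interior if $\x$ is interior to $D$ and both inequalities are strict.

\smallskip\noindent\textbf{Step 2.} We minimize in the relative scales. Fix a point of $D'$ and put $\delta=e^{-\sigma}$. Then $|\log\delta|$ is comparable to $k$, and $|\xi_a-\xi_b|\ge ck^{-1/2}$. For $v$ tangent to the old simplices, define
$$\Psi(v,y):=\frac1{8\pi^2\delta^2}\Big[F\Big(p(\x,\w(\x)+\delta v),\,(z(\delta y_a,\xi_a))_{a=1}^k\Big)-\Phi(\x)-kJ(\e U_0)\Big].$$
If $s=1$ the variable $v$ is absent. For $|v|\le1$ and $k^{-2}\le y_a\le1$, Proposition \ref{expansion} and (A2) give
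\begin{equation}\label{Psi}
\Psi(v,y)=\frac1{16\pi^2}\partial_\w^2F(\x,\w(\x))[v,v]+\Theta(y)+\mathcal N(y)+O(\delta^{1/3})\quad\hbox{in }C^2,
\end{equation}
where
$$\mathcal N(y):=\sum_a\big(H_a(\sigma-\Lambda-\log y_a)+R_a\big)y_a^2,\qquad|\partial_a\mathcal N|\le C\omega y_a,\qquad\|D^2\mathcal N\|\le C\omega.$$
Since $\omega=o(\sqrt k)$, \eqref{gap} shows that $\Psi$ has positive definite Hessian along the compact convex set
$$\mathcal C:=\Big\{(v,y):|v|\le1,\ \ y_a\ge k^{-2},\ \ \sum_ay_a=1\Big\}.$$
So it has a unique minimum point $(v,y)$ on $\mathcal C$, which depends continuously on the point of $D'$.

This point is interior. First, \eqref{Psi} gives $v\cdot\partial_v\Psi>0$ where $|v|=1$. Next suppose that $y_a=k^{-2}$ for some $a$. For every such index,
$$\partial_{y_a}\Psi=2\Lambda H_ay_a-2\sum_{b\ne a}\Gamma_{ab}y_b+o(1)\le-c.$$
For the other indices $b$, minimality gives $\partial_{y_b}\Psi\le\partial_{y_a}\Psi$. Hence $d\cdot\partial_y\Psi\le-c$. This is impossible for large $k$, because $d\cdot\nabla\Theta=0$ and $|d\cdot\nabla\mathcal N|\le C\omega k^{-1/2}$ by \eqref{dbounds}.

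Thus $\w':=(\w(\x)+\delta v,y)$ satisfies (A2) on $D'$. It satisfies (A1) for large $k$, by Proposition \ref{expansion}.

\smallskip\noindent\textbf{Step 3.} We maximize in the other variables. By \eqref{dbounds}, $(0,d)\in\mathcal C$. If $(0,d+\zeta)\in\mathcal C$, then $\Theta(d+\zeta)=\Theta(\zeta)$ and
$$(\Theta+\mathcal N)(d+\zeta)-\mathcal N(d)\ge(c\sqrt k-C\omega)|\zeta|^2-C\omega|d||\zeta|\ge-C\omega^2k^{-3/2}.$$
Hence $\min_{\mathcal C}\Psi=\mathcal N(d)+o(1/k)$. Using \eqref{dbounds} again, the function $\Phi'$ associated with $\w'$ is
$$\Phi'(\x,\xi,\sigma)=\Phi(\x)+kJ(\e U_0)+f,\qquad f=\mathfrak h\,e^{-2\sigma}\big(\sigma-\Lambda+O(\log k)\big),$$
where $\mathfrak h:=8\pi^2\sum_aH_ad_a^2$ lies between $c/k$ and $C/k$.

Let $(\x,\xi,\sigma)$ maximize $\Phi'$ on $D'$. The set $D'$ projects onto $D$, and $f\to0$ uniformly as $k\to\infty$. So $\x$ is interior to $D$ for large $k$, by (A3). Keeping this $\x$ and comparing with a point where $\Lambda=\Lambda_*$ and $\sigma=\Lambda_*+\omega/4$, we find that at the maximum point
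$$f\ge\frac ck\,e^{-2\Lambda_*-\omega/2}.$$
Since $f>0$, we have $\sigma\ge\Lambda-C\log k$. Since $f\le C\omega k^{-1}e^{-2\sigma}$, we have $\sigma\le\Lambda_*+\omega/4+C\log k$. As $\Lambda\geq\Lambda_*$, both inequalities defining $D'$ are strict. This proves (A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{induction}, $(k_1,\dots,k_N)$ is $\eps$-admissible for small $\eps$ and $1=k_1\ll\dots\ll k_N$. Let $\x$ maximize $\Phi$. By (A2), (A3) and the implicit function theorem, $\w(\cdot)$ is smooth near $\x$, and so $\partial_\x F=\partial_\w F=0$ at $(\x,\w(\x))$. By \eqref{gauge} and Proposition \ref{nonlinear}(d), this configuration gives a positive solution. The estimates follow from (A1) and Proposition \ref{nonlinear}(b), after replacing $\eps$ by a small multiple of itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Let $\e^j$ be $\beta_{jj}^{-1/2}$ times the $j$-th coordinate vector. On $(\e^j)^\perp$ the matrix $A(\e^j)$ is diagonal, with entries $\gamma_i(\e^j)=\beta_{ij}/\beta_{jj}<1$. So $\e^j$ is a block, and it repels $\e^i$ exactly when $\beta_{ij}<0$. Apply Theorem \ref{thm3}. The norms $|u_j|_4$ are bounded below independently of $\eps$, which gives the segregation. The energy $J(u)=\|u\|^2/4$ tends to infinity with $k_m$.

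(ii) Since $u_i>0$ lies in the kernel of $L-\sum_l\beta_{il}u_l^2$, this operator is nonnegative. Testing it with $u_j$ and using the $j$-th equation, we get $\sum_l(\beta_{jl}-\beta_{il})\int u_l^2u_j^2\ge0$. Hence
$$(\beta_{ij}-\beta_{jj})\int u_j^4\le C\sum_{l\ne j}\int u_l^2u_j^2,$$
with $C$ depending only on the matrix.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $\mathcal I$ contain one vertex from each connected component of the repulsion graph. The matrix $(\beta_{ij})_{i,j\in\mathcal I}$ is close to its diagonal part. So there is a vector $\e$ with support $\mathcal I$ such that $\gamma_i(\e)=1$ and $\e_i^2$ is close to $1/\beta_{ii}$ for $i\in\mathcal I$.

The matrix $(\beta_{ij}\e_i\e_j)_{i,j\in\mathcal I}$ has positive entries, fixes $\e$ and is close to the identity. By Perron's theorem its other eigenvalues lie in $(0,1)$, so the corresponding eigenvalues of $A(\e)$ lie in $(1,3)$. The remaining eigenvalues of $A(\e)$ on $\e^\perp$ are $\gamma_i(\e)<1$, $i\notin\mathcal I$. Thus $\e$ is a block.

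For $j\notin\mathcal I$ take the blocks $\e^j$ of the previous proof; there is at least one. If $j$ is adjacent to a vertex of $\mathcal I$, then $\e^j$ repels $\e$, because the positive couplings are small. Theorem \ref{thm3} applies, with $\e$ first and the other blocks ordered by their distance from $\mathcal I$ in the graph.

(ii) If $\beta_{12}<1$, use Theorem \ref{thm2}. If $\beta_{12}>1$, let $\e=(1+\beta_{12})^{-1/2}(1,1,0)$. The eigenvalues of $A(\e)$ on $\e^\perp$ are $(3-\beta_{12})/(1+\beta_{12})<1$ and $\gamma_3(\e)<0$. So Theorem \ref{thm3} applies to $\e$ and $(0,0,1)$.

If $\beta_{12}=1$, the first two equations give $(\beta_{13}-\beta_{23})\int u_1u_2u_3^2=0$. A positive solution therefore requires $\beta_{13}=\beta_{23}$. In that case, every solution $(u,v)$ given by Theorem \ref{thm2} for two species with coupling $\beta_{13}$ yields the solution $(u/\sqrt2,u/\sqrt2,v)$.
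\end{proof}

\end{document}
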